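\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Extrema at reproducing kernels]{Extrema at reproducing kernels\\ via the Cauchy--Pompeiu formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Kulikov's theorems that normalized reproducing kernels maximize monotone functionals on Hardy spaces and convex functionals on Bergman spaces. The coarea formula, Sard's theorem and the isoperimetric inequality are all replaced by one identity, which follows from the Cauchy--Pompeiu formula. We also show that the Hardy space theorem can be obtained directly, by applying Green's formula to an explicit vector field.
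\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the unit disk and let $\T$ be the unit circle, with normalized arc length $d\sigma$. The normalized area and the hyperbolic measure on $\D$ are
$$dA(z)=\frac{dx\,dy}{\pi},\qquad dm(z)=\frac{dA(z)}{(1-|z|^2)^2}.$$
Integrals written without a domain are taken over $\D$.

\begin{definition}
Let $0<p<\infty$ and $\alpha>1$. The Hardy space $H^p$ and the Bergman space $A^p_\alpha$ consist of the analytic functions on $\D$ for which, respectively,
$$\|f\|_{H^p}^p=\sup_{0<r<1}\int_\T|f(r\zeta)|^p\,d\sigma(\zeta),\qquad
\|f\|_{A^p_\alpha}^p=(\alpha-1)\int|f(z)|^p(1-|z|^2)^\alpha\,dm(z)$$
is finite.
\end{definition}

The constant function $1$ is a unit vector in each of these spaces. Questions of Pavlovi\'c \cite{Pav}, of Brevig, Ortega-Cerd\`a, Seip and Zhao \cite{BOSZ} and of Lieb and Solovej \cite{LS} ask whether it is the most concentrated one. Kulikov \cite{Kul} answered them with the following two theorems, in which the integrals may be infinite.

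\begin{theorem}\label{Hardy}
If $G:[0,\infty)\to\R$ is nondecreasing and $\|f\|_{H^p}=1$, then
$$\int G\bigl(|f(z)|^p(1-|z|^2)\bigr)\,dm(z)\le\int G(1-|z|^2)\,dm(z).$$
\end{theorem}

\begin{theorem}\label{Bergman}
If $G:[0,\infty)\to\R$ is convex and $\|f\|_{A^p_\alpha}=1$, then
$$\int G\bigl(|f(z)|^p(1-|z|^2)^\alpha\bigr)\,dm(z)\le\int G\bigl((1-|z|^2)^\alpha\bigr)\,dm(z).$$
\end{theorem}

Since $m$ is M\"obius invariant, equality holds not only for $f\equiv1$ but for every normalized reproducing kernel $(1-|a|^2)^{\alpha/p}(1-\bar az)^{-2\alpha/p}$, $a\in\D$, where $\alpha=1$ in the Hardy case. Taking $G$ to be a power gives the contractive embeddings.

\begin{corollary}
If $r>0$ and $1<\alpha<\beta$, then $\|f\|_{A^{r\beta}_\beta}\le\|f\|_{A^{r\alpha}_\alpha}\le\|f\|_{H^r}$ for every analytic $f$ on $\D$.
\end{corollary}

The proof in \cite{Kul} adapts a method of Nicola and Tilli \cite{NT}. It was streamlined and extended by Frank \cite{Fra} and by Kulikov, Nicola, Ortega-Cerd\`a and Tilli \cite{KNOT}. All these proofs work on the level curves of $|f(z)|^p(1-|z|^2)^\alpha$. They show that almost all of these curves are smooth, differentiate the enclosed area by the coarea formula, and then quote the isoperimetric inequality in the hyperbolic plane.

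The proof below needs none of these three steps. We use the Cauchy--Pompeiu formula to obtain an identity for compactly supported functions (Lemma \ref{identity}), and apply the identity to a smooth cutoff. Apart from basic integration theory and the subharmonicity of $|f|^p$, nothing else is quoted.

Several ingredients come from earlier work. The monotone quantity of Theorem \ref{monotone} is Kulikov's, the use of the Cauchy--Schwarz inequality in its proof follows \cite{NT,Kul}, and the single crossing argument in Section \ref{sec:bergman} is taken from \cite{KNOT}. The inequality contained in Lemma \ref{identity} is the sharp Sobolev form of the isoperimetric inequality; see Howard \cite{How}. Our proof of it is a smooth complex-variable version of the double integral proofs of Banchoff and Pohl \cite{BP} and H\'elein \cite{Hel}. For the Cauchy transform in the Euclidean isoperimetric problem, see \cite{GK}.

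For Theorem \ref{Hardy} we also give a second argument, which contains no isoperimetric inequality in any form and no differential inequality. Its only inputs, after standard reductions, are the pointwise bound in $H^2$ and Green's formula. We have not found this argument in the literature.

Section \ref{sec:monotone} contains the identity and the monotonicity theorem. Theorems \ref{Hardy} and \ref{Bergman} are deduced in Sections \ref{sec:hardy} and \ref{sec:bergman}, and this completes the proof. The second argument for Hardy spaces is in Section \ref{sec:direct}.

\section{Monotonicity without level curves}\label{sec:monotone}

We write $\partial=\frac12(\partial_x-i\partial_y)$, $\db=\frac12(\partial_x+i\partial_y)$ and $Dw=(1-|z|^2)\db w$. The Cauchy--Pompeiu formula \cite[Theorem 1.2.1]{Hor} states that
$$\psi(\zeta)=\int\frac{\db\psi(z)}{\zeta-z}\,dA(z),\qquad \psi\in C^1_c(\D),\quad\zeta\in\D.$$
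The hyperbolic measure enters through the computation
\begin{equation}\label{basic}
\db\,\frac{a+b\bar z}{1-|z|^2}=\frac{az+b}{(1-|z|^2)^2},\qquad a,b\in\C.
\end{equation}

\begin{lemma}\label{identity}
For every real-valued $w\in C^1_c(\D)$,
$$\int w^2\,dm+\Bigl(\int w\,dm\Bigr)^2=-\iint\frac{\bar z-\bar\zeta}{z-\zeta}\,Dw(z)\,Dw(\zeta)\,dm(z)\,dm(\zeta).$$
In particular, the left-hand side is at most $\bigl(\int|Dw|\,dm\bigr)^2$.
\end{lemma}

\begin{proof}
Apply the Cauchy--Pompeiu formula to $\psi(z)=(a+b\bar z)w(z)/(1-|z|^2)$. By \eqref{basic},
$$\frac{a+b\bar\zeta}{1-|\zeta|^2}\,w(\zeta)=\int\frac{(a+b\bar z)Dw(z)+(az+b)w(z)}{\zeta-z}\,dm(z).$$
The choice $(a,b)=(1,-\zeta)$ gives
\begin{equation}\label{first}
w(\zeta)+\int w\,dm=\int\frac{1-\bar z\zeta}{\zeta-z}\,Dw(z)\,dm(z).
\end{equation}
The choice $(a,b)=(-\bar\zeta,1)$ gives, after the names of $z$ and $\zeta$ are exchanged,
\begin{equation}\label{second}
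\int\frac{1-\bar z\zeta}{\zeta-z}\,w(\zeta)\,dm(\zeta)=-\int\frac{\bar z-\bar\zeta}{z-\zeta}\,Dw(\zeta)\,dm(\zeta).
\end{equation}
Integrate \eqref{first} against $w(\zeta)\,dm(\zeta)$ and insert \eqref{second}. Fubini's theorem applies because $w$ has compact support and $1/|\zeta-z|$ is locally integrable. The last assertion holds because the kernel $(\bar z-\bar\zeta)/(z-\zeta)$ has modulus one.
\end{proof}

The next statement is \cite[Theorem 2.1]{Kul}. A general power of $1-|z|^2$ is covered by taking a root of $u$.

\begin{theorem}\label{monotone}
Let $f$ be analytic in $\D$, let $q>0$, and suppose that $u(z)=|f(z)|^q(1-|z|^2)$ tends to $0$ as $|z|\to1$. Put $\mu(t)=m(\{u>t\})$. If $0<s<t$ and $\mu(t)>0$, then
$$s(1+\mu(s))\ge t(1+\mu(t)).$$
\end{theorem}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be smooth and nondecreasing, and let it vanish exactly on $[0,1]$. For $s\le\tau\le t$ put
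$$w=\chi(u/\tau),\qquad\rho=(u/\tau)\chi'(u/\tau)\ge0,\qquad J(\tau)=\int w\,dm>0.$$
The functions $w$ and $\rho$ are smooth, because they are supported in the compact set $\{u\ge s\}$, where $f$ has no zeros. Near this set $\varphi=\log u$ satisfies $\db\partial\varphi=-(1-|z|^2)^{-2}$, and $\db w=\rho\,\db\varphi$. Differentiating $J$ and integrating by parts, we find
$$\int\rho\,dm=-\tau J'(\tau),\qquad\int\rho\,|D\varphi|^2\,dm=\int\db w\,\partial\varphi\,dA=J(\tau).$$
Lemma \ref{identity} and the Cauchy--Schwarz inequality now give
$$\int w^2\,dm+J^2\le\Bigl(\int\rho\,|D\varphi|\,dm\Bigr)^2\le-\tau J'J.$$
Divide by $J$ and integrate in $\tau$ to get
$$sJ(s)-tJ(t)\ge\int_s^t\frac{\int w^2\,dm}{\int w\,dm}\,d\tau.$$
Finally, replace $\chi$ by $1-(1-\chi)^n$ and let $n\to\infty$. Then $w$ increases to the indicator function of $\{u>\tau\}$, so both $\int w\,dm$ and $\int w^2\,dm$ tend to $\mu(\tau)\in(0,\infty)$. By Fatou's lemma, $s\mu(s)-t\mu(t)\ge t-s$.
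\end{proof}

For $f\equiv1$ the function $\mu$ equals
$$\mu_0(t)=m(\{1-|z|^2>t\})=\max(1/t-1,\,0).$$

\section{The weak-type bound in Hardy spaces}\label{sec:hardy}

Theorem \ref{Hardy} is an integrated form of the following estimate, which is \cite[Theorem 3.1]{Kul}.

\begin{theorem}\label{weak}
Let $\|f\|_{H^p}\le1$, $u(z)=|f(z)|^p(1-|z|^2)$ and $\mu(t)=m(\{u>t\})$. Then $\mu(t)\le\mu_0(t)$ for all $t>0$.
\end{theorem}

\begin{proof}
By Fatou's lemma it is enough to treat the dilations $f(rz)$, $r<1$. We may therefore assume that $f$ is continuous on $\overline\D$, so that Theorem \ref{monotone} applies. Fix $s>0$ and use the coordinates $\zeta=z/|z|$ and $x=s/(1-|z|^2)$. In them $s\,dm=dx\,d\sigma(\zeta)$, and hence
$$s\mu(s)=\int_\T\bigl|\{x>s:\ x<|f(\zeta\sqrt{1-s/x}\,)|^p\}\bigr|\,d\sigma(\zeta),$$
where the outer bars denote length. By bounded convergence this tends to $\int_\T|f|^p\,d\sigma\le1$ as $s\to0$. Theorem \ref{monotone} then shows that $t(1+\mu(t))\le1$ whenever $\mu(t)>0$.
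\end{proof}

\begin{proof}[Proof of Theorem \ref{Hardy}]
We have $0<u\le1$ almost everywhere, and each set $\{u>t\}$ with $t>0$ has finite measure, while $m(\D)=\infty$. So if $G(0+)\ne0$, both integrals are infinite with the sign of $G(0+)$.

Let $G(0+)=0$, so that $G\ge0$ on $(0,\infty)$. For $\lambda>0$ the set $\{G>\lambda\}$ is either empty or a half-line with a positive endpoint. Theorem \ref{weak} and the continuity of $\mu_0$ give
$$m(\{G(u)>\lambda\})\le m(\{G(1-|z|^2)>\lambda\}).$$
It remains to integrate over $\lambda>0$.
\end{proof}

\section{Proof of Theorem \ref{Bergman}}\label{sec:bergman}

Put $v=|f|^p(1-|z|^2)^\alpha$ and $v_0=(1-|z|^2)^\alpha$, so that $\int v\,dm=\int v_0\,dm<\infty$. Let $B_z$ be the disk with center $z$ and radius $(1-|z|)/2$. Subharmonicity of $|f|^p$ gives $v(z)\le C_\alpha\int_{B_z}v\,dm$, which tends to $0$ as $|z|\to1$. Thus $v$ is bounded, and Theorem \ref{monotone} applies to $u=v^{1/\alpha}$.

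The inequality $\mu(t)>\mu_0(t)$ means that $\mu(t)>0$ and $t(1+\mu(t))>1$. By Theorem \ref{monotone}, if it holds at some $t$, then it holds at all smaller $t$. It fails for large $t$. The distribution functions $\nu(t)=\mu(t^{1/\alpha})$ of $v$ and $\nu_0(t)=\mu_0(t^{1/\alpha})$ of $v_0$ therefore satisfy, for some $\tau>0$,
\begin{equation}\label{cross}
\nu\ge\nu_0\ \text{ a.e. on }(0,\tau),\qquad\nu\le\nu_0\ \text{ a.e. on }(\tau,\infty).
\end{equation}
(If $\nu\le\nu_0$ everywhere, then $\nu=\nu_0$ almost everywhere, since the two functions have the same finite integral. In that case any $\tau$ will do.)

As before, $v>0$ almost everywhere, and both integrals in the theorem are infinite with the same sign unless $G(0+)=0$. So let $G(0+)=0$. Subtracting a multiple of $t$ from $G(t)$ changes both integrals by the same finite amount. By convexity we may thus assume that $G'\le0$ on $(0,\tau)$ and $G'\ge0$ on $(\tau,\infty)$. Then $\nu G'\le\nu_0G'$ almost everywhere by \eqref{cross}, and
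$$\int G(v)\,dm=\int_0^\infty\nu(t)G'(t)\,dt\le\int_0^\infty\nu_0(t)G'(t)\,dt=\int G(v_0)\,dm.$$
The positive parts of $\nu G'$ and $\nu_0G'$ are bounded and have bounded support. This justifies the use of Fubini's theorem, with all four integrals taking values in $[-\infty,\infty)$. \qed

\section{A direct argument for Hardy spaces}\label{sec:direct}

We now prove Theorem \ref{weak}, and with it Theorem \ref{Hardy}, without Lemma \ref{identity} or Theorem \ref{monotone}. Up to conjugation and normalization, the field $Y$ below is the one whose zero is the conformal barycenter of Douady and Earle \cite{DE}. The bound \eqref{szego} is a M\"obius invariant form of the easy inequality in Szeg\H{o}'s theorem, for polynomials of degree one.

\begin{proof}[Second proof of Theorem \ref{weak}]
Dividing $f$ by the Blaschke product of its zeros preserves the norm and increases $|f|$ \cite[Theorem 2.5]{Dur}. After that we may pass to $f^{p/2}$, dilate and normalize. So assume that $p=2$, that $f$ is analytic and zero-free near $\overline\D$, and that $\|f\|_{H^2}=1$. Since $\mu$ is nonincreasing, it suffices to consider $0<t<1$. Define
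$$Y(z)=\int_\T\frac{\bar z-\bar\zeta}{1-z\bar\zeta}\,|f(\zeta)|^2\,d\sigma(\zeta),\qquad
V(z)=(1-|z|^2)\,\partial\log u=(1-|z|^2)\frac{f'(z)}{f(z)}-\bar z.$$
By \eqref{basic},
\begin{equation}\label{div}
\db\,\frac{Y}{1-|z|^2}=\frac1{(1-|z|^2)^2},\qquad\db\,\frac{V}{1-|z|^2}=-\frac1{(1-|z|^2)^2}.
\end{equation}

For fixed $z$, consider the analytic function
$$g(\zeta)=\Bigl(1-Y(z)\,\frac{z-\zeta}{1-\bar z\zeta}\Bigr)f(\zeta).$$
The fraction has modulus one on $\T$, so expanding the square gives $\|g\|_{H^2}^2=1-|Y(z)|^2$. Also $g(z)=f(z)$. The pointwise bound $|g(z)|^2(1-|z|^2)\le\|g\|_{H^2}^2$ therefore reads
\begin{equation}\label{szego}
|Y|^2\le1-u.
\end{equation}

Let $R(x)=x/(1-x)$ for $x\le t$ and $R(x)=t/(1-t)$ for $x\ge t$, and put
$$Z=\frac{R(u)}{1-|z|^2}\,(2Y+V).$$
This function is locally Lipschitz in $\D$. The set $\{u=t\}$ is null because $u$ is real analytic and nonconstant. Off this set, \eqref{div} and \eqref{szego} give
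\begin{align*}
(1-|z|^2)^2\re\db Z&=R(u)+uR'(u)\bigl(|Y+V|^2-|Y|^2\bigr)\\
&\ge R(u)-u(1-u)R'(u)=\frac t{1-t}\,\mathbf 1_{\{u>t\}}.
\end{align*}
For $r$ close to $1$ the disk $\{|z|<r\}$ contains $\{u>t\}$, and Green's formula yields
$$\frac t{1-t}\,\mu(t)\le\re\int_{|z|<r}\db Z\,dA=\re\int_\T r\zeta\,Z(r\zeta)\,d\sigma(\zeta).$$
As $r\to1$ we have $R(u(r\zeta))/(1-r^2)\to|f(\zeta)|^2$ and $r\zeta V(r\zeta)\to-1$ uniformly, while $|Y|\le1$. The upper limit of the right-hand side is thus at most $(2-1)\|f\|_{H^2}^2=1$. Hence $\mu(t)\le1/t-1$.
\end{proof}

\end{document}
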